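\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\lam}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ad}{\mathcal{E}^{\mathrm{ad}}}
\newcommand{\ob}{\mathcal{E}^{\mathrm{ob}}}

\title{The Computational Limits of Kernel Learning and of its Parallelization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider regression in an RKHS under a source condition and polynomial eigenvalue decay, when only $Q$ entries of the kernel matrix of the $n$ observations may be evaluated. We determine the minimax risk over all such algorithms up to constants, for every $Q\ge n$, every smoothness, and every norm between the $L^2$-norm and the RKHS norm. The classical optimal rate is attainable exactly when $Q$ is at least of order $n$ times the effective dimension. In the basic setting this is $n^{3/2}$. If the entries must be chosen in advance, the price is $n$ divided by the optimal regularization parameter, and distributed learning is optimal. As a consequence we find the largest admissible number of machines, whatever rule is used to combine their results. The lower bounds allow the prediction to be an arbitrary function of the kernel values at the test point.
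\end{abstract}

\maketitle

\section{Introduction}

Distributed learning saves computation by ignoring most of the kernel matrix. If $n$ observations are split over $m$ machines, only about $n^2/m$ entries are ever evaluated. It is known that averaging the local estimators preserves optimal rates when $m$ is not too large \cite{ZDW,BM,GLZ,LC20,LWZ}. Similar guarantees exist for other ways of thinning out the matrix, notably Nystr\"om subsampling \cite{EM,RCR15,Falkon,Bless}.

These results say how much computation is sufficient. Blanchard and M\"ucke \cite{BM} point out three things they leave open: whether a bound on $m$ is necessary, how large $m$ may be for very smooth targets, and how distributed learning compares with other strategies for large data sets. We address all three by determining how much of the kernel matrix \emph{any} method has to read.

We study the model
\[
Y_i=f_\rho(X_i)+\varepsilon_i,\qquad i=1,\dots,n,
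\]
with i.i.d.\ observations, centered noise and $f_\rho$ in the RKHS $\HH$ of a bounded kernel $K$. Let $T$ be the covariance operator. As in \cite{BM}, we assume a source condition $f_\rho=T^rh$ with $\|h\|\le R$, and eigenvalues of $T$ decaying like $j^{-b}$ or faster. The loss is $\|T^s(\hat f-f_\rho)\|^2$ with $s\in[0,\frac12]$, so that $s=0$ is the reconstruction error and $s=\frac12$ the prediction error. Put $\gamma=2br+b+1$.

An algorithm learns about the inputs by querying entries $K(X_i,X_j)$. We show that, for the least favorable kernel, the minimax risk with $Q\ge n$ queries is of order
\begin{equation}\label{eq:intro}
n^{-\frac{2b(r+s)}{\gamma}}+Q^{-\frac{2b(r+s)}{\gamma+1}}
\qquad\text{or}\qquad
n^{-\frac{2b(r+s)}{\gamma}}+Q^{-\frac{2b(r+s)}{\gamma+b}} .
\end{equation}
The first expression holds when queries may depend on earlier answers. The second holds when they are fixed in advance, as in distributed learning. There are no logarithmic factors. If one assumes only $f_\rho\in\HH$, the prediction risk is $n^{-1/2}+Q^{-1/3}$. Thus the $n\sqrt n$ cost of the FALKON algorithm \cite{Falkon} cannot be improved, beyond logarithms, by any method which uses the kernel as a black box.

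The main work lies in the lower bound. We allow the prediction at $x$ to be any function of the $n$ values $K(x,X_i)$, and we do not charge for them. We construct distributions for which these values are almost useless, because the contributions of several groups of inputs cancel like a finite difference of high order. The cancellation can only be undone by finding pairs of training inputs with a common coordinate, and such pairs are expensive to find. For the upper bounds we average runs of stochastic gradient descent, with kernel entries replaced by cheap unbiased estimates.

The closest earlier lower bounds are those of Cesa-Bianchi, Mansour and Shamir \cite{CMS}, and of Fern\'andez, Woodruff and Yasuda \cite{FWY}. They use the same kind of queries, but concern the solution of an optimization problem on a given sample, and do not bound the statistical risk of general predictors. Known necessary conditions on $m$, such as \cite{SC}, concern averages of ridge estimators. Section \ref{sec:disc} gives a more detailed comparison.

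Section \ref{sec:setting} fixes the setting and describes the algorithm. Section \ref{sec:main} states the results, Section \ref{sec:disc} discusses them, and Section \ref{sec:proofs} contains the proofs.

\section{Notation, Statistical model and Algorithms}\label{sec:setting}

\subsection{Kernel-induced operators}
Let $\X$ be a standard Borel space and $K$ a measurable positive semidefinite kernel with $K(x,x)\le1$ and separable RKHS $\HH$. We write $K_x=K(x,\cdot)$. Norms and inner products without subscript are those of $\HH$, and $\|\cdot\|$ also denotes the operator norm. For an input distribution $\nu$, set
\[
T=\E[K_X\otimes K_X],\qquad \NN(\lam)=\tr\big(T(T+\lam)^{-1}\big).
\]
The eigenvalues of $T$ are $\mu_1\ge\mu_2\ge\dots$, and $\NN$ is the effective dimension. Recall that $\tr T\le1$ and $\|T^{1/2}g\|=\|g\|_{L^2(\nu)}$.

\subsection{Noise assumption and prior classes}
Fix $r\ge0$, $b\ge1$ and $\beta,R,\sigma>0$. The model $\M$ consists of all laws $\rho$ of $(X,Y)$ such that $\E[Y|X]=f_\rho(X)$ and
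\[
\mu_j\le\beta j^{-b}\ \ (j\ge1),\qquad f_\rho=T^rh\ \text{ with }\|h\|\le R,\qquad \E[(Y-f_\rho(X))^2|X]\le\sigma^2 .
\]
For $b=\beta=1$ the eigenvalue condition is automatic. Together with $r=0$ we call this the \emph{basic setting}. With $\gamma=2br+b+1$, define
\[
\lam_n=n^{-b/\gamma},\qquad d_n=\lam_n^{-1/b}=n^{1/\gamma},\qquad a_n=\lam_n^{r+s}.
\]
Here $\lam_n$ is the optimal regularization parameter, $d_n$ is the worst-case order of $\NN(\lam_n)$, and $a_n^2$ is the classical minimax rate \cite{CDV,BM18}.

\subsection{Algorithms with a budget}

\begin{defi}\label{def:alg}
An \emph{algorithm} knows $K$, $n$ and the parameters of $\M$. It is given the outputs $Y_i$, the diagonal values $K(X_i,X_i)$ and a random seed. It then makes \emph{queries}: it names a new pair $i\ne j$ and receives $K(X_i,X_j)$. Each query, and the decision to stop, may depend on everything seen so far. If $\Gamma$ denotes all it has seen at the end, its predictor is
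\begin{equation}\label{eq:pred}
\hat f(x)=\Phi\big(\Gamma,\,K(x,x),\,K(x,X_1),\dots,K(x,X_n)\big)
\end{equation}
for an arbitrary measurable $\Phi$. It has \emph{budget} $Q$ if the expected number of queries is at most $Q$ for all $\rho\in\M$. It is \emph{oblivious} if the set of queries is fixed before the first answer is received.
\end{defi}

For $s=\frac12$ the loss is $\|\hat f-f_\rho\|^2_{L^2(\nu)}$, and $\hat f$ need not belong to $\HH$. For $s<\frac12$ the loss is infinite unless $\hat f\in\HH$. We put
\[
\ad(n,Q)=\inf\ \sup_{\rho\in\M}\ \E\|T^s(\hat f-f_\rho)\|^2 ,
\]
where the infimum runs over algorithms with budget $Q$. We define $\ob(n,Q)$ in the same way with oblivious algorithms.

The form \eqref{eq:pred} contains every kernel expansion $\sum_ic_iK_{X_i}$. It also contains nonlinear rules, such as nearest neighbors in the kernel metric or committees of local experts with weights depending on $x$.

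\subsection{Distributed learning algorithm}\label{sec:algo}
Take $m$ disjoint blocks of $N$ observations, with $N$ even. On a block $(X_t,Y_t)_{t\le N}$, start from $f_0=0$ and compute
\begin{equation}\label{eq:sgd}
\alpha_t=Y_t-\sum_{i<t}\alpha_i\tilde K_{it},\qquad f_t=f_{t-1}+\alpha_tK_{X_t}.
\end{equation}
The local estimator is $\frac2N\sum_{t>N/2}f_t$, and $\bar f$ is the average of the $m$ local estimators.

In the \emph{exact version}, $\tilde K_{it}=K(X_i,X_t)$. This version is oblivious and makes no query across blocks.

The \emph{sampled version} uses a set $J$ of landmarks, chosen from further inputs as in Lemma \ref{lem:land}. Let $\Pi$ be the orthogonal projection onto $\{K_z:z\in J\}^\perp$ and let $q(x)=\|\Pi K_x\|^2\in[0,1]$. Given the data, draw independent Bernoulli variables $B_{it}$ with mean $q(X_t)$, and set (with $0/0=0$)
\begin{equation}\label{eq:sampled}
\tilde K_{it}=\langle(I-\Pi)K_{X_i},K_{X_t}\rangle+\frac{B_{it}}{q(X_t)}\langle\Pi K_{X_i},K_{X_t}\rangle .
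\end{equation}
The first term and $q$ can be computed from the diagonal and the kernel values involving $J$. The pair $(i,t)$ is queried only if $B_{it}=1$.

\section{Main Results}\label{sec:main}

Theorems \ref{thm:up} and \ref{thm:low} give the two halves of \eqref{eq:intro}. Corollary \ref{cor:cost} reads off the price of the classical rate. Theorem \ref{thm:mach} concerns the number of machines, and Theorem \ref{thm:test} concerns queries made at prediction time.

Throughout, $s\in[0,\frac12]$, and $C,c>0$ depend only on $r,s,b,\beta,R,\sigma$ unless stated otherwise. The \emph{linear kernel} is $\langle x,x'\rangle_{\ell^2}$ and the \emph{Gaussian kernel} is $\exp(-\frac12\|x-x'\|_{\ell^2}^2)$, both on the unit ball of $\ell^2$.

\begin{theo}[Upper Bounds]\label{thm:up}
For every kernel $K$ and all $n,Q\ge1$,
\[
\ad(n,Q)\le C\Big(a_n^2+Q^{-\frac{2b(r+s)}{\gamma+1}}\Big),\qquad
\ob(n,Q)\le C\Big(a_n^2+Q^{-\frac{2b(r+s)}{\gamma+b}}\Big).
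\]
The first bound is attained by a truncation of the sampled version of $\bar f$, and the second by the exact version.
\end{theo}

\begin{theo}[Lower Bounds]\label{thm:low}
Let $Q\ge n\ge1$.
\begin{enumerate}
\item[(i)] For the linear kernel, and for the Gaussian kernel if $\beta\ge1$,
\[
\ad(n,Q)\ge c\Big(a_n^2+Q^{-\frac{2b(r+s)}{\gamma+1}}\Big).
\]
\item[(ii)] For the linear kernel,
\[
\ob(n,Q)\ge c\Big(a_n^2+Q^{-\frac{2b(r+s)}{\gamma+b}}\Big).
\]
\end{enumerate}
\end{theo}

Since $d_n^{\gamma+1}=nd_n$ and $d_n^{\gamma+b}=n/\lam_n$, the two theorems give the following.

\begin{cor}\label{cor:cost}
Let $r+s>0$ and $Q_n\ge n$, and let $K$ be the linear kernel. Then
\begin{align*}
\ad(n,Q_n)=O(a_n^2)\quad&\Longleftrightarrow\quad \liminf_n\frac{Q_n}{nd_n}>0,\\
\ob(n,Q_n)=O(a_n^2)\quad&\Longleftrightarrow\quad \liminf_n\frac{Q_n}{n/\lam_n}>0 .
\end{align*}
The implications from right to left hold for every kernel. In the basic setting both thresholds equal $n^{3/2}$.
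\end{cor}

Now suppose that the data are spread over $m=m_n$ machines with $n/m$ observations each. A \emph{cross query} is a query whose two inputs lie on different machines. All other queries are free in the next theorem.

\begin{theo}[Number of Machines]\label{thm:mach}
Let $r+s>0$, and note that $n\lam_n=n^{\frac{2br+1}{2br+b+1}}$.
\begin{enumerate}
\item[(i)] If $m=O(n\lam_n)$, then for every kernel the risk $O(a_n^2)$ is attained uniformly over $\M$ by averaging, with no cross query.
\item[(ii)] Let $m/(n\lam_n)\to\infty$ and let $K$ be the linear kernel. If a sequence of algorithms has risk $O(a_n^2)$ uniformly over $\M$, then there is $c'>0$ such that, for all large $n$ and some $\rho\in\M$, its expected number of cross queries is at least
\[
c'\min\{nd_n,\ md_n^2\}.
\]
\end{enumerate}
\end{theo}

In particular, beyond $n\lam_n$ machines no rule can reach the optimal rate from the local kernel matrices, even if it is given all outputs and all kernel values at the test point.

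Definition \ref{def:alg} does not let the queries depend on the test point. Allowing this does not help on a test set of $d_n$ points or more.

\begin{theo}[Queries at Prediction Time]\label{thm:test}
Let $K$ be as in Theorem \ref{thm:low}(i). Suppose that an algorithm also receives $n'$ independent unlabeled inputs $X_i'\sim\nu$. It may query any pairs among the $n+n'$ inputs, with total budget $Q\ge1$, and it returns numbers $\hat y_1,\dots,\hat y_{n'}$. If $n'\ge Q^{1/(\gamma+1)}$, then for every $n$
\[
\sup_{\rho\in\M}\ \E\,\frac1{n'}\sum_{i=1}^{n'}\big(\hat y_i-f_\rho(X_i')\big)^2\ \ge\ c\,Q^{-\frac{2br+b}{\gamma+1}} .
\]
\end{theo}

\section{Discussion}\label{sec:disc}

\noindent{\bf Minimax Optimality:}
Each query takes at least one operation, so $nd_n$ is a lower bound on the running time of rate-optimal algorithms in this model. For prediction with $r\le\frac12$ and bounded outputs, FALKON with leverage score sampling \cite{Falkon,Bless} matches it up to logarithms. Our sampled algorithm removes the logarithms from the query count and covers all $r$ and $s$. We make no claim about its arithmetic cost.

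Corollary \ref{cor:cost} also ranks the competing strategies. Distributed learning is optimal among all oblivious methods, a class which includes uniform Nystr\"om subsampling and all other data-independent sparsity patterns. Adaptive queries gain exactly the factor $d_n^{\,b-1}$. Unlabeled data, which are used in \cite{CLZ} to allow more machines, do not improve the terms in $Q$: up to $Q$ unlabeled inputs can be labeled for free, and Theorem \ref{thm:low} still applies with budget $2Q$.

\medskip
\noindent{\bf Comparison with other results:}
In \cite{CMS} the error is the optimization error on the training set. For the squared loss with penalty $\lam$, the lower bound there is of order $\min\{1,(\lam\sqrt Q)^{-3}\}$, and its tightness is left open. In \cite{FWY} it is shown that approximating the ridge coefficient vector to constant relative error takes $n$ times the effective dimension queries. Its authors note that this does not measure predictive performance.

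Both papers use inputs drawn from finitely many orthogonal vectors. For such inputs the values $K(x,X_i)$ identify the copies of $x$, and averaging their outputs attains the optimal rate without any query. So a different construction is needed for Theorem \ref{thm:low}. From \cite{FWY} we take the ideas of using groups of coordinates with unequal frequencies and of bounding the cost of finding a match (Lemma \ref{lem:coll}). The cancellation in Lemma \ref{lem:vis} is a form of moment matching, a familiar device in minimax lower bounds.

The analysis of the exact version follows standard arguments for averaged stochastic gradient descent \cite{DB,Jain,MNR}. The landmarks are found by the recursive sampling of \cite{MM,Bless}, followed by the sparsification of \cite{BSS,CNW}. Treating a low rank part exactly and sampling the remainder is a known way to reduce variance; see for instance \cite{Hutch}. Its role in \eqref{eq:sampled} is to remove the bias of the Nystr\"om approximation. The Nystr\"om guarantees we know of use about $d_n$ landmarks only for $r\le\frac12$, and need more for smoother targets \cite{LC18}.

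\medskip
\noindent{\bf Number of Subsamples:}
Write $m=n^\alpha$. The sufficient bounds on $\alpha$ in \cite{BM} tend to zero as $r\to\infty$. For $r\le\frac12$ and the prediction error, the exponent $(2br+1)/\gamma$ was shown to be sufficient, up to logarithms, in \cite{LC20,LWZ}. Theorem \ref{thm:mach} shows that it is the exact threshold for all $r$ and $s$, and that changing the combination rule cannot move it. The bound on cross queries is sharp for $m\ge n/d_n$, by Theorem \ref{thm:up}. We have not shown that it is sharp for $n\lam_n\ll m\ll n/d_n$.

\medskip
\noindent{\bf Scope and Adaptivity:}
The lower bounds are worst-case statements about black-box access to the kernel. They do not apply to methods that read the coordinates of the inputs, such as random features or fast multipole methods. They also leave open the cost of a single prediction when the queries may depend on that test point. They hold even when $r$ and $b$ are known. Our algorithms use this knowledge to choose $N$, and we do not treat a data-driven choice.

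\section{Proofs}\label{sec:proofs}

We use the following conventions.
\begin{itemize}
\item The constants $C,c$ may change from line to line. In Section \ref{sec:lower} they may also depend on an integer $k$, which is eventually fixed in terms of $b$.
\item $A\preceq B$ means that $B-A$ is positive semidefinite.
\item $\KL(P\|P')$ is the Kullback--Leibler divergence.
\end{itemize}

\subsection{Preliminaries}
For $\rho\in\M$ and $\lam\le1$ we have $\NN(\lam)\le C\lam^{-1/b}$. For $b>1$ this follows by comparison with an integral, and for $b=1$ from $\tr T\le1$.

If $\Psi$ is a real statistic, then $(\Psi-1)^2+(\Psi+1)^2\ge2$. With Pinsker's inequality this gives
\begin{equation}\label{eq:lecam}
\tfrac12\E_P(\Psi-1)^2+\tfrac12\E_{P'}(\Psi+1)^2\ge1-\sqrt{\KL(P\|P')},
\end{equation}
and the same holds with the two signs exchanged. We also use $\KL(P\|P')\le\E_{P'}(dP/dP'-1)^2$.

Finally, let $Z_1,\dots,Z_n$ be independent finitely valued variables under both $P$ and $P'$, and let $V_i$ be a function of $Z_i$. Consider an observer who sees all $V_i$ and an independent seed, and then \emph{opens} some of the $Z_i$, one at a time, choosing the next index from what has been seen. Given the past, a newly opened $Z_i$ has its conditional law given $V_i$. By the chain rule, the divergence between the two laws of the observer's record therefore equals
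\begin{equation}\label{eq:chain}
\sum_{i=1}^n\KL(P_{V_i}\|P'_{V_i})+\E_P\sum_{i\text{ opened}}\KL(P_{Z_i|V_i}\|P'_{Z_i|V_i}).
\end{equation}

\subsection{Upper Bounds}

We first analyze $\bar f$ for a fixed projection $\Pi$. The exact version is the case $\Pi=0$ of \eqref{eq:sampled}.

\begin{prop}\label{prop:sgd}
Let $\rho\in\M$ and $v=R^2+2\sigma^2$. If $\|\Pi T\Pi\|\le1/(4N)$, then $\E\alpha_t^2\le2v$ for all $t\le N$, and
\[
\E\|T^s(\bar f-f_\rho)\|^2\le CN^{-2(r+s)}+18v\,\frac{N^{-2s}\NN(1/N)}{m}.
\]
\end{prop}

\begin{proof}
Consider one block. Let $\mathcal F_t$ be generated by its first $t$ observations and the coins used up to step $t$. Put
\[
\Delta_t=f_t-f_\rho,\qquad \varepsilon_t=Y_t-f_\rho(X_t),\qquad \xi_t=\sum_{i<t}\alpha_i\big(\tilde K_{it}-K(X_i,X_t)\big).
\]
Then $\alpha_t=-\Delta_{t-1}(X_t)+\varepsilon_t-\xi_t$. Given $\mathcal F_{t-1}$ and $X_t$, the variables $\varepsilon_t$ and $\xi_t$ are independent and centered. We show by induction that
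\begin{equation}\label{eq:ind}
\E[\Delta_t\otimes\Delta_t]\preceq vI\quad(t\ge0),\qquad \E[\alpha_t^2\,|\,X_t]\le2v\quad(t\ge1).
\end{equation}
The case $t=0$ holds because $\|f_\rho\|\le R$. Assume \eqref{eq:ind} for all indices below $t$. If $q(x)>0$, independence of the coins gives
\[
\E[\xi_t^2|X_t=x]\le\frac1{q(x)}\sum_{i<t}\E\big[\alpha_i^2\langle K_{X_i},\Pi K_x\rangle^2\big]
\le2vN\frac{\langle\Pi K_x,T\Pi K_x\rangle}{\|\Pi K_x\|^2}\le\frac v2 .
\]
If $q(x)=0$, then $\xi_t=0$. Hence $\E[(\varepsilon_t-\xi_t)^2|X_t]\le v$. Since also $\E\Delta_{t-1}(x)^2\le v$ for every $x$, the second claim follows. For the first, write
\[
\Delta_t=(I-K_{X_t}\otimes K_{X_t})\Delta_{t-1}+(\varepsilon_t-\xi_t)K_{X_t}.
\]
The cross terms have mean zero, and $0\preceq I-K_x\otimes K_x\preceq I$. Therefore $\E[\Delta_t\otimes\Delta_t]\preceq v(I-T)+vT=vI$.

Next, $\Delta_t=(I-T)\Delta_{t-1}+\zeta_t$, where $\zeta_t=\alpha_tK_{X_t}-\E[\alpha_tK_{X_t}|\mathcal F_{t-1}]$. These are martingale differences, and $\E[\zeta_t\otimes\zeta_t]\preceq2vT$ by \eqref{eq:ind}. The error of the local estimator is
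\[
-\frac2N\sum_{t>N/2}(I-T)^tf_\rho+\sum_{i=1}^Ng_i(T)\zeta_i,\qquad
g_i(u)=\frac2N\sum_{t=\max(i,N/2+1)}^N(1-u)^{t-i}.
\]
The first term is deterministic. After applying $T^s$, its norm is at most
\[
R\sup_{0\le u\le1}u^{r+s}e^{-Nu/2}\le CN^{-(r+s)}.
\]
For $u\in[0,1]$ we have $0\le g_i(u)\le\min\{1,2/(Nu)\}\le3/(1+Nu)$ and $u^{2s}\le N^{-2s}(1+Nu)$. So after applying $T^s$, the second term has mean square at most
\[
18vN\tr\big(T^{1+2s}(I+NT)^{-2}\big)\le18vN^{-2s}\NN(1/N).
\]
It is centered and independent across blocks, so averaging divides this bound by $m$.
\end{proof}

\begin{lem}\label{lem:land}
Let $\lam=2^{-L}$ with an integer $L\ge1$, let $0<\eta\le\lam^2$, and put $\Lambda=\log(1/\eta)$. There is a procedure with the following properties for every $\rho\in\M$. It uses at most $C\Lambda/\lam$ inputs and, in expectation, at most $C\Lambda^2\lam^{-1-1/b}$ queries. It returns a set $J$ of these inputs, together with their kernel matrix, such that $\E|J|\le C\lam^{-1/b}$. With probability at least $1-\eta$,
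\begin{equation}\label{eq:land}
\Pi\preceq4\lam(T+\lam)^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $\lam_l=2^{-l}$ and $M_l=\lceil C_0\Lambda/\lam_l\rceil$, with $C_0$ a large absolute constant. Start with $A_0=0$ and $J_0=\emptyset$. For $l=1,\dots,L$, set
\[
p_l(x)=\lam_{l-1}\langle K_x,(A_{l-1}+\lam_{l-1})^{-1}K_x\rangle\in[0,1].
\]
Take $M_l$ fresh inputs and keep each input $x$ independently with probability $p_l(x)$. Let $J_l$ be the list of kept inputs, and put
\[
A_l=\frac1{M_l}\sum_{x\in J_l}\frac{K_x\otimes K_x}{p_l(x)} .
\]
The conditional mean of $A_l$ given the earlier levels is $T$. By Woodbury's formula, $p_l(x)$ is determined by the kernel values on $J_{l-1}\cup\{x\}$. Thus level $l$, including the kernel matrix of $J_l$, costs at most $M_l(|J_{l-1}|+|J_l|)$ queries.

Call level $l$ \emph{good} if
\[
\tfrac12(T+\lam_l)\preceq A_l+\lam_l\preceq\tfrac32(T+\lam_l).
\]
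Level $0$ is good, since $\|T\|\le1$. Suppose that level $l-1$ is good. Then
\[
\langle K_x,(T+\lam_l)^{-1}K_x\rangle\le2\langle K_x,(T+\lam_{l-1})^{-1}K_x\rangle\le3p_l(x)/\lam_{l-1}.
\]
So $(T+\lam_l)^{-1/2}A_l(T+\lam_l)^{-1/2}$ is conditionally an average of $M_l$ i.i.d.\ positive operators of norm at most $3/\lam_{l-1}$. Their mean is $T(T+\lam_l)^{-1}\preceq I$, with trace at most $1/\lam_l$. By Proposition \ref{prop:bern}, level $l$ fails to be good with conditional probability at most $C\lam_l^{-1}e^{-cC_0\Lambda}\le\eta/L$. Hence all levels are good with probability at least $1-\eta$.

If level $l-1$ is good, the mean of $p_l(X)$ is at most $2\lam_{l-1}\NN(\lam_{l-1})$. Therefore
\[
\E|J_l|\le2M_l\lam_{l-1}\NN(\lam_{l-1})+\eta M_l\le C\Lambda\lam^{-1/b}.
\]
Summing over $l$ gives the stated numbers of inputs and queries.

It remains to prune $J_L$. Write $A=A_L$, and apply Proposition \ref{prop:cnw} to the vectors
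\[
(M_Lp_L(x))^{-1/2}(A+\lam)^{-1/2}K_x,\qquad x\in J_L .
\]
This needs no further query. We obtain $J\subset J_L$ with $|J|\le C\big(1+\tr(A(A+\lam)^{-1})\big)$, and a nonnegative combination $A'$ of the operators $K_z\otimes K_z$, $z\in J$, with $A'\succeq A-\frac12(A+\lam)$. If level $L$ is good, then $A'+\lam\succeq\frac14(T+\lam)$. Since $A'\Pi=0$, it follows that
\[
\Pi\preceq\lam(A'+\lam)^{-1}\preceq4\lam(T+\lam)^{-1}.
\]
Finally, distinguishing whether level $L$ is good,
\[
\E\tr\big(A(A+\lam)^{-1}\big)\le2\,\E\tr\big(A(T+\lam)^{-1}\big)+\eta M_L\le2\NN(\lam)+C. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
Let $N\ge2$ be a power of two and $m=\lceil N^{2r+1/b}\rceil$. Then $mN\le2N^{\gamma/b}$, and the bound of Proposition \ref{prop:sgd} is at most $CN^{-2(r+s)}$. The exact version makes at most $mN^2\le2N^{(\gamma+b)/b}$ queries.

For the sampled version, apply Lemma \ref{lem:land} to a separate part of the sample, with $\lam=1/(16N)$ and $\eta=\lam^{4r+5}$. This takes $CN\log N\le CN^{\gamma/b}$ inputs. Let $G$ be the event \eqref{eq:land}. On $G$,
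\[
\|\Pi T\Pi\|=\|T^{1/2}\Pi T^{1/2}\|\le\frac1{4N},\qquad \int q\,d\nu=\tr(\Pi T)\le4\lam\NN(\lam).
\]
Counting the choice of landmarks, the queries against them, and the sampled pairs, the expected number of queries is at most
\[
CN^{1+1/b}\log^2N+mN\,\E|J|+mN^2\big(4\lam\NN(\lam)+\eta\big)\le CN^{(\gamma+1)/b}.
\]
Let $S$ be the average over the blocks of $\sum_t|\alpha_t|$, so that $\|\bar f\|\le S$. We output $\bar f$ if $S\le N^{r+2}$, and $0$ otherwise. Given landmarks for which $G$ holds, Proposition \ref{prop:sgd} applies and gives $\E S^2\le2vN^2$. Truncation then occurs with probability at most $2vN^{-2r-2}$, and the loss in that case is at most $R^2$. The complement of $G$ contributes at most $\eta(N^{r+2}+R)^2\le CN^{-2r-1}$. Altogether the risk is at most $CN^{-2(r+s)}$.

In each version, take the largest $N$ for which these bounds on observations and queries are at most $n$ and $Q$. Then $1/N\le C(n^{-b/\gamma}+Q^{-b/(\gamma+1)})$ for the sampled version, and $1/N\le C(n^{-b/\gamma}+Q^{-b/(\gamma+b)})$ for the exact one. If there is no such $N$, then $n$ or $Q$ is bounded by a constant and the zero predictor suffices.
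\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

We begin with the hard distributions. Fix an integer $k\ge1$. Call an integer $D$ \emph{admissible} if $D\ge4k$ and $k!$ divides $D$. Take an admissible $D$ and a number $\pi\in[D^{1-b},1]$. Let $U_1,\dots,U_k$ be disjoint sets of positive integers with $|U_l|=D/l$, and put
\[
p_l=\frac lD,\qquad \bar p=\sum_{l=1}^kp_l\le\frac{k^2}D,\qquad \phi_l=(-1)^{l-1}\binom kl .
\]
The $k$-th finite difference annihilates polynomials of degree less than $k$. Hence
\begin{equation}\label{eq:moments}
\sum_{l=1}^k\phi_l=1,\qquad\sum_{l=1}^k\phi_l\,p_l^{\,j}=0\quad(1\le j\le k-1).
\end{equation}
With a small constant $c_1>0$ to be chosen, define
\[
\mu=\frac{\min(1,\beta)}{k(3kD)^b},\qquad\kappa^2=\frac{\mu D}\pi,\qquad\delta^2=\frac{c_1D^{1-\gamma}}\pi .
\]
The restriction on $\pi$ gives $k\kappa^2\le\min(1,\beta)$ and $\delta^2\le c_1$. We take $c_1$ so small that $2^k\delta\le\frac12$.

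Let $(e_u)_{u\ge0}$ be the standard basis of $\ell^2$. With probability $1-\pi$, the input is $x_*=\sqrt k\,\kappa e_0$. With probability $\pi$ it is \emph{active}, which means
\[
x=\kappa\sum_{l=1}^k\epsilon_le_{u_l},\qquad u_l\in U_l,\quad\epsilon_l\in\{\pm1\},
\]
with all $u_l$ and $\epsilon_l$ independent and uniform. For $\theta\in\{\pm1\}^{U_1\cup\dots\cup U_k}$, put $F_\theta(x_*)=0$ and $F_\theta(x)=\sum_l\phi_l\epsilon_l\theta_{u_l}$ for active $x$. The output takes the values $\pm\sigma$, with
\[
\PP(Y=\sigma y\,|\,X)=\tfrac12\big(1+y\delta F_\theta(X)\big),\qquad y=\pm1 .
\]
Call this law $\rho_\theta$. Its regression function is $f_\theta=\sigma\delta F_\theta$. Averaging over the signs shows that $Y$ is uniform and independent of the activity and of $(u_1,\dots,u_k)$.

In the rest of this section, $K$ is the linear kernel, or it is the Gaussian kernel and $\pi=1$, $\beta\ge1$. In both cases $K(x,x)$ is constant on the support. The kernel value of two active points is a known function of
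\[
w(x,x')=\sum_l\epsilon_l\epsilon_l'\,\mathbf 1\{u_l=u_l'\}.
\]
The kernel value of $x_*$ and another point depends only on whether that point is active.

\begin{lem}\label{lem:member}
If $c_1$ is small enough, then $\rho_\theta\in\M$ for all $\theta$. Moreover, let $X_0$ be a uniformly distributed active point, and let $\Psi_g(x)=(g(x)-g(-x))/(2\sigma\delta)$. Then every predictor $g$ satisfies
\begin{equation}\label{eq:odd}
\|T^s(g-f_\theta)\|^2\ge cc_1D^{-2b(r+s)}\,\E\big(\Psi_g(X_0)-F_\theta(X_0)\big)^2 .
\end{equation}
\end{lem}

\begin{proof}
We use the integral operator of $K$ on $L^2(\nu)$, which has the same positive eigenvalues as $T$.

For the linear kernel these are $l\mu$ with multiplicity $D/l$ for $l\le k$, and $(1-\pi)k\kappa^2$ if $\pi<1$. There are at most $3kD$ of them. All are at most $\beta$, and all but one are at most $k\mu\le\beta(3kD)^{-b}$. Hence $\mu_j\le\beta j^{-b}$.

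The Gaussian kernel is the product over $l$ of the kernels $\exp(\kappa^2\epsilon_l\epsilon_l'\mathbf 1\{u_l=u_l'\}-\kappa^2)$. The $l$-th factor has an eigenvalue in $[e^{-\kappa^2},1]$ on constants. It has eigenvalue $e^{-\kappa^2}p_l\sinh\kappa^2$ on functions odd in $\epsilon_l$, and $e^{-\kappa^2}p_l(\cosh\kappa^2-1)$ on centered even functions. The last two are at most $p_l\kappa^2\le k\mu$, and have total multiplicity less than $2D$. At most $(3kD)^{j-1}$ product eigenfunctions have fewer than $j$ nonconstant factors. So $\mu_1\le1$, and for $(3kD)^{j-1}<i\le(3kD)^j$ we get $\mu_i\le(k\mu)^j\le i^{-b}$.

In both cases the $k$ summands of $F_\theta$ are orthogonal eigenfunctions with eigenvalues at least $\mu/e$. Thus $f_\theta=T^rh$ with
\[
\|h\|^2\le(\mu/e)^{-2r-1}4^k\sigma^2\pi\delta^2\le Cc_1 .
\]
This is at most $R^2$ for small $c_1$. The noise condition holds because $|Y|=\sigma$.

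The functions which vanish at $x_*$ and are odd on the active points form an invariant subspace of $L^2(\nu)$, on which all eigenvalues are at most $k\mu$. This subspace contains $f_\theta$, and the orthogonal projection of $g$ onto it equals $\sigma\delta\Psi_g$ on the active points. Expanding in eigenfunctions and using $2s-1\le0$, we obtain \eqref{eq:odd} with the factor $(k\mu)^{2s-1}\pi\sigma^2\delta^2\ge cc_1D^{-2b(r+s)}$.
\end{proof}

A query between two active points is a \emph{collision} if $u_l=u_l'$ for some $l$. Let $W$ be the number of queries between two active points.

\begin{lem}\label{lem:coll}
Under any $\rho_\theta$, the expected number of training inputs that take part in a collision is at most $8\bar p\,\E W$. This remains true if the algorithm may also query a fixed list of further active points.
\end{lem}

\begin{proof}
Fix $i$. Condition on the seed, on all other observations, on $Y_i$, and on $X_i$ being active. The coordinates $u_{i,1},\dots,u_{i,k}$ of $X_i$ are still independent and uniform.

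Run the algorithm, answering every query that involves $i$ as if it were not a collision. This fictitious run is determined by the conditioning. Let $j_1,\dots,j_L$ be the successive active partners of $i$ in it. Let $\tau$ be the first $t$ such that the pair $(i,j_t)$ is in fact a collision, with $\tau=\infty$ if there is none. Then $\PP(\tau=t)\le\bar p$ for each finite $t$. The true run agrees with the fictitious one until the answer to that query. So $i$ takes part in a collision exactly when $\tau\le L$, and the number $W_i$ of its queries with active partners is at least $\min(\tau,L)$.

Let $L'=\min\{L,\lceil1/(2\bar p)\rceil\}$. For $t\le L'$ we have $\PP(\tau\ge t)\ge\frac12$, so $\E W_i\ge L'/2$. Therefore
\[
\PP(\tau\le L)\le\min(1,L\bar p)\le2\bar pL'\le4\bar p\,\E W_i .
\]
Remove the conditioning and use $\sum_iW_i\le2W$.
\end{proof}

We now describe an observer who can reproduce both the run of the algorithm and its prediction at a given active point $x_0$, with coordinates $(u_l^0,\epsilon_l^0)_{l\le k}$.

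Call $X_i$ \emph{near} if it is active and $u_{i,l}=u_l^0$ for some $l$. For near $X_i$, define $\tilde u_{i,l}=u_{i,l}$ whenever $u_{i,l}\ne u_l^0$. Otherwise let $\tilde u_{i,l}$ be a \emph{dummy}, drawn independently and uniformly from $U_l\setminus\{u_l^0\}$. Let $Z_i$ consist of $(X_i,Y_i)$ and, if $X_i$ is near, of $\tilde u_i$. Its visible part is
\[
V_i=\begin{cases}(X_i,Y_i)&\text{if $X_i$ is not near},\\ \big(\text{``near''},\,Y_i,\,w(x_0,X_i),\,\tilde u_i\big)&\text{if $X_i$ is near}.\end{cases}
\]
The $V_i$ determine the outputs and all values $K(\pm x_0,X_i)$. The observer answers a query $(i,j)$ as follows.
\begin{itemize}
\item If one input equals $x_*$, or if neither is near, the answer is determined by $V_i$ and $V_j$.
\item Suppose that $X_i$ is near, $X_j$ is active but not near, and $\tilde u_{i,l}\ne u_{j,l}$ for all $l$. Then there is no collision, so the answer is known. The same applies with $i$ and $j$ exchanged.
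\item In every other case, the observer opens those of $Z_i,Z_j$ whose input is near.
\end{itemize}
By \eqref{eq:pred}, $\Psi_{\hat f}(x_0)$ is a function of the observer's record.

Say that $(x_0,\theta)$ is \emph{aligned} if $\chi=\epsilon_l^0\theta_{u_l^0}$ does not depend on $l$. Then $F_\theta(x_0)=\chi$ by \eqref{eq:moments}. Let $\theta'$ be obtained from $\theta$ by changing the signs at $u_1^0,\dots,u_k^0$. The pair $(x_0,\theta')$ is aligned, with sign $-\chi$.

\begin{lem}\label{lem:vis}
Let $k\ge2$, let $(x_0,\theta)$ be aligned, and let $P,P'$ be the laws under $\theta,\theta'$. Then
\[
\KL(P_{V_i}\|P'_{V_i})\le C\pi\delta^2D^{-k},\qquad \KL(P_{Z_i|V_i}\|P'_{Z_i|V_i})\le C\delta^2 .
\]
\end{lem}

\begin{proof}
The likelihood ratio of $Z_i$ is $(1+y\delta F_\theta)/(1+y\delta F_{\theta'})$. It lies in $[\frac13,3]$ and differs from $1$ by at most $C\delta$. The same then holds for the likelihood ratio of $V_i$. The conditional likelihood ratio is the quotient of these two, which proves the second bound.

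For the first bound, note that $P$ and $P'$ agree on observations that are not near. For an active input, put $\omega_l=\epsilon_l\epsilon_l^0\mathbf 1\{u_l=u_l^0\}$. These variables are independent, with $\PP(\omega_l=\pm1)=p_l/2$. We have $w(x_0,X)=\sum_l\omega_l$, and $X$ is near exactly when $\omega\ne0$. Given $\omega\neq0$ and its value, $\tilde u$ is uniform and the unmatched signs are uniform, so that
\[
\E[F_\theta(X)\,|\,\omega,\tilde u]=\chi\sum_l\phi_l\omega_l .
\]
For $|j|\le k$, define
\[
g_j=\PP\Big(\omega\ne0,\ \sum_l\omega_l=j\Big),\qquad h_j=\E\Big[\mathbf 1\Big\{\sum_l\omega_l=j\Big\}\sum_l\phi_l\omega_l\Big].
\]
Under $P$, the event $\{\text{near},\ Y=\sigma y,\ w=j\}$ has probability $\frac\pi2(g_j+y\chi\delta h_j)$, and $\tilde u$ is uniform on it. Under $P'$ the same holds with $-\chi$. Since $\delta|h_j|\le g_j/2$,
\begin{equation}\label{eq:chi}
\KL(P_{V_i}\|P'_{V_i})\le8\pi\delta^2\sum_{|j|\le k}\frac{h_j^2}{g_j}.
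\end{equation}
Each value $j$ is produced by some nonzero $\omega$; for $j=0$ this uses $k\ge2$. Every value of $\omega$ has probability at least $(2D)^{-k}$. Hence $g_j\ge(2D)^{-k}$.

To bound $h_j$, put $\zeta=\frac12(z+z^{-1})-1$. Then $\E z^{\omega_l}=1+p_l\zeta$ and $\E[\omega_lz^{\omega_l}]=p_l(z-z^{-1})/2$. Consequently
\[
\sum_jh_jz^j=\frac{z-z^{-1}}2\,G(\zeta),\qquad G(\zeta)=\sum_l\phi_lp_l\prod_{l'\ne l}(1+p_{l'}\zeta).
\]
For small $\zeta$,
\[
G(\zeta)=\prod_l(1+p_l\zeta)\cdot\sum_{j\ge0}(-\zeta)^j\sum_l\phi_lp_l^{\,j+1}.
\]
By \eqref{eq:moments}, $G$ vanishes to order $k-1$ at zero. It is a polynomial of degree at most $k-1$, and its coefficient of $\zeta^{k-1}$ is $\prod_lp_l\cdot\sum_l\phi_l$. Therefore
\[
G(\zeta)=k!\,D^{-k}\zeta^{k-1}.
\]
It follows that $|h_j|\le CD^{-k}$, and \eqref{eq:chi} completes the proof.
\end{proof}

\begin{lem}\label{lem:open}
Let $x_0=X_0$ be a uniformly distributed active point, independent of the sample. Under any $\rho_\theta$, the expected number of opened observations is at most
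\[
\min\{n\pi\bar p,\ 14\bar p^{\,2}\,\E W\}.
\]
\end{lem}

\begin{proof}
Only near inputs are opened, which gives the first bound. For the second, condition on the sample and the seed. This fixes the run of the algorithm and leaves $X_0$ and the dummies random. Every opening is caused by a query $(i,j)$ between active points, of one of three kinds.

(a) The query is a collision. A given input is near with probability at most $\bar p$. By Lemma \ref{lem:coll}, these queries open at most $8\bar p^{\,2}\E W$ observations in expectation.

(b) It is not a collision, and both inputs are near. Then $u_{i,l}=u_l^0$ and $u_{j,l'}=u_{l'}^0$ for some $l\ne l'$. This has probability at most $\bar p^{\,2}$, and opens at most two observations.

(c) It is not a collision, only $X_i$ is near, and a dummy $\tilde u_{i,l}$ equals $u_{j,l}$. For each of the two choices of the near endpoint, this has probability at most $\sum_lp_l/(|U_l|-1)\le2\bar p^{\,2}$.

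Kinds (b) and (c) together contribute at most $6\bar p^{\,2}\E W$.
\end{proof}

\begin{prop}\label{prop:key}
Let $k\ge2$. There is a choice of $c_1$, depending only on $k$ and the parameters of $\M$, with the following property. Let $\theta$ be uniformly distributed, and let $\E W$ include the average over $\theta$. If an algorithm satisfies
\begin{equation}\label{eq:cond}
nD^{1-k}+\min\Big\{n,\ \frac{\E W}{\pi D}\Big\}\le2D^\gamma ,
\end{equation}
then $\max_\theta\E_{\rho_\theta}\|T^s(\hat f-f_\theta)\|^2\ge cD^{-2b(r+s)}$.
\end{prop}

\begin{proof}
The pair $(X_0,\theta)$ is aligned with probability $2^{1-k}$. On this event, let $\mathcal K$ be the divergence between the laws of the observer's record under $\theta$ and $\theta'$. We combine \eqref{eq:chain} with Lemmas \ref{lem:vis} and \ref{lem:open}. Conditioning on alignment increases the expected number of openings by a factor of at most $2^{k-1}$. Hence
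\[
\E[\mathcal K\,|\,\text{aligned}]\le C\delta^2\Big(\frac{n\pi}{D^k}+\min\Big\{\frac{n\pi}D,\frac{\E W}{D^2}\Big\}\Big)\le C\,\frac{\pi\delta^2}D\cdot2D^\gamma=2Cc_1 .
\]
The constant $C$ does not depend on $c_1$. Choose $c_1$ so that the right side is at most $\frac14$ and Lemma \ref{lem:member} applies. The map $\theta\mapsto\theta'$ is a measure-preserving involution on aligned pairs, and it changes the sign of $F_\theta(X_0)=\pm1$. So \eqref{eq:lecam} and Jensen's inequality give
\[
\E\big(\Psi_{\hat f}(X_0)-F_\theta(X_0)\big)^2\ge2^{1-k}\Big(1-\E\big[\sqrt{\mathcal K}\,\big|\,\text{aligned}\big]\Big)\ge2^{-k}.
\]
The claim follows from \eqref{eq:odd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Take $k=\lceil b\rceil+1$. In each of the three cases below, $D$ is the smallest admissible integer above the stated value, so it exceeds that value by at most a constant factor. It suffices to verify \eqref{eq:cond}.

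First let $\pi=1$ and $D\ge n^{1/\gamma}$. Both terms in \eqref{eq:cond} are at most $n\le D^\gamma$. This gives the lower bound $ca_n^2$ for all algorithms.

Next let $\pi=1$ and $D\ge Q^{1/(\gamma+1)}$. Since $n\le Q$, $\E W\le Q$ and $k\ge2$, both terms are at most $Q/D\le D^\gamma$. Together with the first case this proves (i).

Finally, let the algorithm be oblivious, and take $D\ge Q^{1/(\gamma+b)}$ and $\pi=D^{1-b}$. The set of queries depends only on the seed, the outputs and the constant diagonal. It is therefore independent of which inputs are active, and $\E W\le\pi^2Q$. Since $n\le Q$ and $k\ge b+1$, both terms are at most $QD^{-b}\le D^\gamma$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mach}]
Write $M=n/m$.

(i) Let $N$ be the largest power of two not exceeding $\min(M,1/\lam_n)$. It is of order $1/\lam_n$. Each machine cuts its data into blocks of size $N$ and runs the exact version. There are at least $n/(2N)$ blocks in total. Proposition \ref{prop:sgd} bounds the risk by
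\[
C\big(N^{-2(r+s)}+N^{1-2s+1/b}/n\big)=O(a_n^2).
\]

(ii) The assumption says that $M=o(d_n^{\,b})$. Take $k=\lceil b\rceil+1$, fix $\eta\in(0,1)$, and put $\tau=\eta^{\gamma+1}/2$. Let $D$ be the smallest admissible integer with $D\ge\eta d_n$, and let $\pi=\min\{1,\tau d_n/M\}$. For large $n$ we have $D\le2\eta d_n$, $\pi\ge D^{1-b}$ and $nD^{1-k}\le D^\gamma$.

The expected number of pairs of active inputs on a common machine is at most $\pi^2nM\le\tau\pi nd_n$. Suppose that the expected number of cross queries is also at most $\tau\pi nd_n$ for every $\rho\in\M$. Then
\[
\E W/\pi\le2\tau nd_n=(\eta d_n)^{\gamma+1}\le D^{\gamma+1}.
\]
So \eqref{eq:cond} holds, and the worst-case risk is at least $c(2\eta)^{-2b(r+s)}a_n^2$. For small $\eta$ this contradicts the assumed risk bound. For such $\eta$ and all large $n$, the expected number of cross queries must therefore exceed
\[
\tau\pi nd_n\ge\tau^2\min\{nd_n,md_n^2\}
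\]
for some $\rho\in\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Take $k=1$, $\pi=1$, and the smallest admissible $D\ge Q^{1/(\gamma+1)}$. Then $D\le4n'$. Condition on the test inputs, and let $\varpi_u$ be the fraction of them with coordinate $u\in U_1$.

Consider an observer who knows the test inputs, sees $V_i=(u_{i,1},Y_i)$ for every training point, and opens $(X_i,Y_i)$ when it takes part in a collision. This observer can reproduce the run. The law of $V_i$ does not depend on $\theta$. Changing the sign of $\theta_u$ affects the conditional law of $X_i$ only if $u_{i,1}=u$, and then by a divergence of at most $C\delta^2$. Let $\mathcal K_u$ be the resulting divergence between the laws of the record. By \eqref{eq:chain} and Lemma \ref{lem:coll}, after averaging over the test inputs and a uniform $\theta$,
\[
\E\sum_u\mathcal K_u\le C\delta^2Q/D .
\]
Also $\E\sum_u\varpi_u^2\le1/n'+1/D\le5/D$. By the Cauchy--Schwarz inequality,
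\[
\E\sum_u\varpi_u\sqrt{\mathcal K_u}\le\big(C\delta^2Q/D^2\big)^{1/2}\le(Cc_1)^{1/2}\le\tfrac12
\]
for small $c_1$. Apply \eqref{eq:lecam} to each test point, pairing $\theta$ with the vector whose sign is changed at the coordinate of that point. The average risk is at least $\sigma^2\delta^2/2\ge cD^{1-\gamma}$. Since $\gamma-1=2br+b$, this is the claim.
\end{proof}

\appendix
\section{}

In the two published results used above, $C$ and $c$ are absolute constants. The first is Bernstein's inequality with intrinsic dimension, applied with the variance bound $MU(\E Z_1+e\otimes e)$ for a unit vector $e$.

\begin{prop}[{\cite{Min}; \cite[Theorem 7.7.1]{Tro}}]\label{prop:bern}
Let $Z_1,\dots,Z_M$ be i.i.d.\ positive operators of rank at most one on a separable Hilbert space. Suppose that $\|Z_1\|\le U$, $\E Z_1\preceq I$ and $\tr\E Z_1\le\tau$, where $U,\tau\ge1$. Then
\[
\PP\Big(\Big\|\frac1M\sum_{i=1}^MZ_i-\E Z_1\Big\|>\frac12\Big)\le C\tau e^{-cM/U}.
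\]
\end{prop}

\begin{prop}[\cite{CNW}, extending \cite{BSS}]\label{prop:cnw}
Let $v_1,\dots,v_M$ be vectors such that $V=\sum_iv_i\otimes v_i\preceq I$. There are weights $w_i\ge0$, at most $C(1+\tr V)$ of them nonzero, such that
\[
\Big\|\sum_iw_i\,v_i\otimes v_i-V\Big\|\le\frac12 .
\]
They can be computed from the Gram matrix of the $v_i$.
\end{prop}

\begin{thebibliography}{99}
\bibitem{BSS} J.~Batson, D.~Spielman and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41, 2012.
\bibitem{BM} G.~Blanchard and N.~M\"ucke. Parallelizing spectral algorithms for kernel learning. arXiv:1610.07487.
\bibitem{BM18} G.~Blanchard and N.~M\"ucke. Optimal rates for regularization of statistical inverse learning problems. \emph{Found. Comput. Math.} 18, 2018.
\bibitem{CDV} A.~Caponnetto and E.~De Vito. Optimal rates for the regularized least-squares algorithm. \emph{Found. Comput. Math.} 7, 2007.
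\bibitem{CMS} N.~Cesa-Bianchi, Y.~Mansour and O.~Shamir. On the complexity of learning with kernels. \emph{COLT}, 2015. arXiv:1411.1158.
\bibitem{CLZ} X.~Chang, S.-B.~Lin and D.-X.~Zhou. Distributed semi-supervised learning with kernel ridge regression. \emph{JMLR} 18, 2017.
\bibitem{CNW} M.~B.~Cohen, J.~Nelson and D.~P.~Woodruff. Optimal approximate matrix product in terms of stable rank. \emph{ICALP}, 2016. arXiv:1507.02268.
\bibitem{DB} A.~Dieuleveut and F.~Bach. Nonparametric stochastic approximation with large step-sizes. \emph{Ann. Statist.} 44, 2016.
\bibitem{EM} A.~El Alaoui and M.~W.~Mahoney. Fast randomized kernel ridge regression with statistical guarantees. \emph{NeurIPS}, 2015.
\bibitem{FWY} M.~Fern\'andez, D.~P.~Woodruff and T.~Yasuda. Tight kernel query complexity of kernel ridge regression and kernel $k$-means clustering. \emph{ICML}, 2019. arXiv:1905.06394.
\bibitem{GLZ} Z.-C.~Guo, S.-B.~Lin and D.-X.~Zhou. Learning theory of distributed spectral algorithms. \emph{Inverse Problems} 33, 2017.
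\bibitem{Jain} P.~Jain, S.~Kakade, R.~Kidambi, P.~Netrapalli and A.~Sidford. Parallelizing stochastic gradient descent for least squares regression: mini-batching, averaging, and model misspecification. \emph{JMLR} 18, 2018.
\bibitem{LC18} J.~Lin and V.~Cevher. Optimal rates of sketched-regularized algorithms for least-squares regression over Hilbert spaces. \emph{ICML}, 2018. arXiv:1803.04371.
\bibitem{LC20} J.~Lin and V.~Cevher. Optimal convergence for distributed learning with stochastic gradient methods and spectral algorithms. \emph{JMLR} 21, 2020. arXiv:1801.07226.
\bibitem{LWZ} S.-B.~Lin, D.~Wang and D.-X.~Zhou. Distributed kernel ridge regression with communications. \emph{JMLR} 21, 2020. arXiv:2003.12210.
\bibitem{Hutch} R.~Meyer, C.~Musco, C.~Musco and D.~P.~Woodruff. Hutch++: optimal stochastic trace estimation. \emph{SOSA}, 2021.
\bibitem{Min} S.~Minsker. On some extensions of Bernstein's inequality for self-adjoint operators. \emph{Statist. Probab. Lett.} 127, 2017.
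\bibitem{MNR} N.~M\"ucke, G.~Neu and L.~Rosasco. Beating SGD saturation with tail-averaging and minibatching. \emph{NeurIPS}, 2019.
\bibitem{MM} C.~Musco and C.~Musco. Recursive sampling for the Nystr\"om method. \emph{NeurIPS}, 2017.
\bibitem{Bless} A.~Rudi, D.~Calandriello, L.~Carratino and L.~Rosasco. On fast leverage score sampling and optimal learning. \emph{NeurIPS}, 2018.
\bibitem{RCR15} A.~Rudi, R.~Camoriano and L.~Rosasco. Less is more: Nystr\"om computational regularization. \emph{NeurIPS}, 2015.
\bibitem{Falkon} A.~Rudi, L.~Carratino and L.~Rosasco. FALKON: an optimal large scale kernel method. \emph{NeurIPS}, 2017. arXiv:1705.10958.
\bibitem{SC} Z.~Shang and G.~Cheng. Computational limits of a distributed algorithm for smoothing spline. \emph{JMLR} 18, 2017.
\bibitem{Tro} J.~A.~Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8, 2015.
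\bibitem{ZDW} Y.~Zhang, J.~Duchi and M.~Wainwright. Divide and conquer kernel ridge regression: a distributed algorithm with minimax optimal rates. \emph{JMLR} 16, 2015.
\end{thebibliography}

\end{document}
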